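\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\CF}{CF^\bullet}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Unobstructedness of tropical Lagrangian hypersurfaces]{Tropical Lagrangian Hypersurfaces are Unobstructed for Topological Reasons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
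We give a short proof of Hicks's theorem that a tropical hypersurface without self-intersections lifts to an unobstructed Lagrangian in $(\CC^*)^n$. The lift is one end of a Lagrangian cobordism with the cohomology of a graph, so the obstructions on the cobordism vanish for degree reasons. Like the original theorem, the result presupposes the pearly model of Floer theory for non-compact Lagrangians. We also show that one of the two original hypotheses on that model suffices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{SYZ Fibrations and Tropical Lagrangians}

Homological mirror symmetry \cite{Kon} matches Lagrangians in a symplectic manifold $X$ with complexes of coherent sheaves on a mirror space. In the picture of Strominger, Yau and Zaslow \cite{SYZ}, both spaces fiber over one affine manifold $Q$, and tropical subvarieties of $Q$ mediate between the two sides. Lagrangians lying over a small neighborhood of a tropical curve or hypersurface were built by Matessi \cite{Mat}, Mikhalkin \cite{Mik}, Mak and Ruddat \cite{MR}, and Hicks \cite{H20}.

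These Lagrangians are usually not exact. They define objects of the Fukaya category only if the curvature created by holomorphic disks can be cancelled by a bounding cochain. Hicks \cite{H20} proved that this is possible for his lift $L(\phi)\subset(\CC^*)^n$ of a tropical hypersurface $V(\phi)\subset\RR^n$, which is a surgery of two Lagrangian sections. He first presents the Floer algebra of $L(\phi)$ as a quotient of that of a transverse surgery. He then shrinks the necks, compares disks with polygons by neck stretching, and excludes the polygons by an index count. The bounding cochain arises as a limit along an infinite sequence of continuation maps.

There is a much cheaper criterion, due to Fukaya, Oh, Ohta and Ono \cite{FOOO}: a graded Lagrangian with $H^2=0$ is unobstructed. In a later paper, Hicks remarks without proof that this criterion applies to lifts of hypersurfaces \cite[\S1.1, item A/B.2]{H25b}. We will see that it applies in most cases, but that it fails when the Newton polytope is three-dimensional and has an interior lattice point, as happens for a quartic surface. The refined criterion of \cite{H25a} fails there too (Example~\ref{ex:three}).

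Our observation is that the criterion always applies to the \emph{trace} $K(\phi)$ of the surgery. The two sections are contractible and meet in contractible sets, and accordingly $K(\phi)$ has the cohomology of a graph. It therefore carries a bounding cochain, which restricts to one on its end $L(\phi)$.

\subsection{Summary of Results}

Section~\ref{sec:background} fixes notation. Section~\ref{sec:construction} describes Hicks's surgery and its trace by a single equation, from which we read off their geometry and cohomology. Section~\ref{sec:unobstructed} produces the bounding cochains. Together they prove the following, which contains \cite[Theorem A]{H20}.

\begin{theoremA}
Let $\phi$ be a tropical polynomial on $\RR^n$ such that $V(\phi)$ has no self-intersections, and let $\epsilon>0$. Surgery of the sections $\sigma_0$ and $\sigma_{-\phi}$ yields a properly embedded, graded, spin Lagrangian $L(\phi)\subset(\CC^*)^n$ with
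\[
V(\phi)\subset\val(L(\phi))\subset B_\epsilon(V(\phi)).
\]
When $\sigma_{-\phi}$ is admissible, $L(\phi)$ and the trace $K(\phi):(\sigma_0,\sigma_{-\phi})\rightsquigarrow L(\phi)$ are admissible, and both have bounding cochains.
\end{theoremA}

Admissibility of $\sigma_{-\phi}$ is a standing hypothesis in \cite{H20}, where it serves to define Floer theory. As in that paper, the statement about bounding cochains is conditional on an extension of the pearly model to non-compact Lagrangians, which we do not construct. Hicks makes two assumptions on this model \cite[Assumptions 4.11 and 4.12]{H20}: one on existence and invariance, and one on bottlenecks. Restriction from $K(\phi)$ to $L(\phi)$ uses a variant of the second. Subsection~\ref{subsec:involution} gives an alternative to this step using an anti-symplectic involution, so Theorem~A holds under the first assumption alone. The algebra we need is in Appendix~\ref{app}.

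The Lagrangians $L(\phi)$ and $K(\phi)$ are due to Hicks, although we use none of the results of \cite{H20}. The topology of the trace of a transverse surgery is well known \cite{BC}, and Rathel-Fournier \cite{RF} uses it to prove unobstructedness of cobordisms between curves on surfaces. Restriction to the end of a cobordism goes back to Biran and Cornea \cite{BC}, and to \cite{H24} in the non-monotone case. The use of involutions to cancel obstructions comes from \cite{FOOO17,CMS,Sol}. What we add is the equation \eqref{eq:main}, the cohomology computation, and the application of these tools to the case that the $H^2$ criterion misses.

\section{Background: Tropical Hypersurfaces, Sections, and Cobordisms}
\label{sec:background}

\subsection{Tropical Hypersurfaces}

Let $Q=\RR^n$. A tropical polynomial is a concave function
\[
\phi=\min_{v\in S}\ell_v,\qquad \ell_v(q)=a_v+\langle v,q\rangle,
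\]
with $S\subset\ZZ^n$ finite. The \emph{chamber} of $v$ is the open convex set $O_v$ on which $\ell_v<\ell_w$ for all $w\neq v$. We discard the monomials with empty chamber, which does not change $\phi$, and suppose that at least two remain. The tropical hypersurface is $V(\phi)=Q\setminus\bigcup_v O_v$.

The Newton polytope $\Delta$ is the convex hull of $S$. It has a subdivision dual to $V(\phi)$, with vertex set $S$. One says that $V(\phi)$ has \emph{no self-intersections} if no cell of positive dimension has a lattice point in its relative interior. Equivalently,
\begin{equation}\label{eq:nsi}
S=\Delta\cap\ZZ^n.
\end{equation}
We assume this throughout.

\subsection{Sections and Cobordisms}

We identify $X=(\CC^*)^n$ with $T^*Q/\ZZ^n$ by $z_j=e^{2\pi(q_j+ip_j)}$. The symplectic form is $\sum dq_j\wedge dp_j$, and $\val(q,p)=q$. Choose $0<\delta<\epsilon$ so that every chamber contains a closed ball of radius $\delta$. Let $\rho\geq0$ be a smooth radial function of integral one supported in $B_\delta(0)$, and put $\tilde\phi=\rho*\phi$. The \emph{tropical Lagrangian sections} \cite{Abo} that concern us are
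\[
\sigma_0=\{p=0\},\qquad \sigma_{-\phi}=\{p=-d\tilde\phi(q)\}.
\]

Write $t+is$ for the coordinate on $\CC=T^*\RR$. By a cobordism $(L_0,L_1)\rightsquigarrow L$ we mean a Lagrangian in $X\times\CC$ on which $s$ is bounded, which agrees with $L\times\{s=0\}$ for $t\ll0$, and which agrees with $(L_0\times\{s=0\})\sqcup(L_1\times\{s=1\})$ for $t\gg0$.

A Lagrangian in $X$ or $X\times\CC$ is \emph{graded} if the squared phase of its tangent planes, in the coordinates $q+ip$ and $t+is$, lifts from $S^1$ to $\RR$. Every disk with boundary on it then has Maslov index zero.

\subsection{Admissibility}

A monomial division \cite{Han} for a superpotential $\sum_\alpha c_\alpha z^\alpha$, with $c_\alpha>0$, assigns a closed set $C_\alpha\subset Q$ to each of the finitely many exponents $\alpha$. These sets cover $Q$ outside a compact set. We fix such a division whenever Floer theory is discussed. A Lagrangian in $X$, or a cobordism, is \emph{admissible} if $\langle\alpha,p\rangle\in\ZZ$ at all of its points with $q\in C_\alpha$ outside a compact subset of $Q$. A compatible almost complex structure is admissible if $z^\alpha$ is holomorphic over the same region. For a cobordism, one also asks that the projection to $\CC$ be holomorphic outside a compact subset of $\CC$.

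\section{Construction and Topology of Tropical Lagrangians}
\label{sec:construction}

\subsection{The Smoothing Error}

Everything is built from the function
\[
f=\phi-\tilde\phi=\min_{v\in S}f_v,\qquad f_v=\ell_v-\tilde\phi .
\]
On $O_v$ we have $f=f_v$ and $df=v-d\tilde\phi$.

\begin{lemma}\label{lem:f}
There are constants $\kappa,\gamma>0$ such that, for every $v\in S$:
\begin{enumerate}
\item $f_v$ is smooth, convex and non-negative, and it vanishes at $q$ if $B_\delta(q)\subset O_v$. In particular, its critical points are exactly its zeros.
\item $f_v\geq\kappa$ outside $O_v$. In particular, $f\geq\kappa$ on $V(\phi)$.
\item $|df_v|^2\leq2\gamma f_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Convolution with $\rho$ fixes affine functions, so $f_v=\rho*(\ell_v-\phi)$. The function $\ell_v-\phi$ is convex, non-negative and zero on $O_v$. With our choice of $\delta$, this gives (1).

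If $q\notin O_v$, then $\ell_w(q)\leq\ell_v(q)$ for some $w\neq v$. Hence $(\ell_v-\phi)(q+u)\geq\max(0,\langle v-w,u\rangle)$ for all $u$. Since $\rho$ is radial and $|v-w|\geq1$, we get (2) with $\kappa=\int\rho(u)\max(0,u_1)\,du$.

Since $d\phi$ is bounded, the norm of $\Hess\tilde\phi=d\rho*d\phi$ is bounded by some $\gamma>0$. Taylor's formula gives $0\leq f_v(q-\nabla f_v(q)/\gamma)\leq f_v(q)-|df_v(q)|^2/(2\gamma)$, which is (3).
\end{proof}

By the lemma we may fix $0<c<\kappa/2$ so small that
\begin{equation}\label{eq:small}
|df|<1\quad\text{and}\quad|\langle\alpha,df\rangle|<1\ \text{ for all }\alpha\qquad\text{on }\{f\leq2c\}.
\end{equation}

\subsection{The Surgery and its Trace}

Choose a smooth function $\beta:\RR\to[0,\infty)$ with
\[
\beta'<0\ \text{ on }(-\infty,2c),\qquad\beta(c)=\tfrac14,\qquad\beta=0\ \text{ on }[2c,\infty).
\]
Choose also a smooth convex function $g:\RR\to\RR$ with $g=0$ on $(-\infty,0]$ and $g'=1$ on $[1,\infty)$. We treat two cases at once:
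\[
E=Q,\quad F=f\qquad\text{or}\qquad E=Q\times\RR,\quad F(q,t)=f(q)+g(t).
\]
Put $F_v=f_v$ or $F_v=f_v+g$ accordingly, so that $F=\min_v F_v$. Each $F_v$ is smooth and convex with minimum $0$.

\begin{definition}
Let
\begin{equation}\label{eq:main}
\Sigma=\{(x,y)\in E\times\RR\;|\;y(1-y)=\beta(F(x))\},\qquad\iota(x,y)=(x,\,y\,dF(x)).
\end{equation}
The image of $\iota$ is denoted $L(\phi)\subset X$ in the first case and $K(\phi)\subset X\times\CC$ in the second.
\end{definition}

The corners of $F$ along $V(\phi)$ cause no trouble. Near $V(\phi)$ we have $F>2c$, so $\beta\circ F=0$ and $y\in\{0,1\}$. Since $df\equiv-d\tilde\phi$ modulo $\ZZ^n$, the map $\iota$ extends smoothly over $V(\phi)$, where it parameterizes two Lagrangian sections.

\begin{remark}
Solving \eqref{eq:main} for $y$ presents the image over each chamber as the union of the graphs of $d(r_\pm\circ F)$ on $\{F\geq c\}$, where $r_\pm'=\frac12(1\pm\sqrt{1-4\beta})$. The functions $r_\pm$ are surgery profiles in the sense of \cite[\S3.1]{H20}. Thus $L(\phi)$ and $K(\phi)$ are Hicks's Lagrangians, for a symmetric choice of profile.
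\end{remark}

\begin{prop}\label{prop:geometry}
$L(\phi)$ and $K(\phi)$ are properly embedded, graded, spin Lagrangians, and $K(\phi)$ is a cobordism $(\sigma_0,\sigma_{-\phi})\rightsquigarrow L(\phi)$. We have $V(\phi)\subset\val(L(\phi))\subset B_\epsilon(V(\phi))$. If $\sigma_{-\phi}$ is admissible, then so are $L(\phi)$ and $K(\phi)$.
\end{prop}

\begin{proof}
On $\Sigma$ we have $0\leq y\leq1$ and $F\geq c$. In particular $dF\neq0$ wherever it is defined.

\emph{Smoothness and spin structure.} The function $G=y(1-y)-\beta(F)$ is smooth, and $dG=(1-2y)\,dy-\beta'(F)\,dF$. This does not vanish on $\Sigma$, because $y=\frac12$ forces $F=c$. So $\Sigma$ is a regular level set in a Euclidean space. It is therefore stably framed, and we give it the resulting spin structure.

\emph{Lagrangian condition and grading.} Let $H=\Hess F_v$, which does not depend on $v$. Away from $V(\phi)$, the tangent space of $\Sigma$ is spanned by the vectors $(\xi,0)$ with $\xi\perp\nabla F$ and by $\bigl((2y-1)\nabla F,\,-\beta'(F)|\nabla F|^2\bigr)$. The derivative
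\[
d\iota(\xi,\eta)=(\xi,\;yH\xi+\eta\nabla F)
\]
is injective. The symplectic shear $(\xi,\xi')\mapsto(\xi,\xi'-yH\xi)$ takes $d\iota(T\Sigma)$ to
\[
\Pi=(\nabla F)^\perp\oplus\RR\,\zeta\nabla F\subset E\otimes\CC,\qquad\zeta=(2y-1)-i\beta'(F)|\nabla F|^2 .
\]
This plane is Lagrangian, so $\iota$ is a Lagrangian immersion. Near $V(\phi)$ we simply have $\Pi=E$ and $\zeta=\pm1$. Scaling the shear gives a homotopy from the Gauss map of $\iota$ to $\Pi$, whose squared phase is $\zeta^2/|\zeta|^2$. As $\zeta$ is nonzero and lies in the closed upper half-plane, it has a continuous argument. Hence $\iota$ is graded.

\emph{Embeddedness.} The map $\iota$ is proper because $y$ is bounded. Suppose that $\iota(x,y)=\iota(x,y')$ with $\lambda=y-y'\in(0,1]$. In the case of $K(\phi)$, comparing $s$-coordinates gives $g'(t)=0$, so $g(t)=0$. In both cases, then, $f(q)=F(x)\geq c$. If $f(q)<2c$, then $\lambda\,df(q)$ is a nonzero lattice vector, which contradicts \eqref{eq:small}. If $f(q)\geq2c$, then $\lambda=1$ and $w=d\tilde\phi(q)$ is a lattice vector. It is an average of elements of $S$, so $w\in S$ by \eqref{eq:nsi}. Then $df_w(q)=0$, and so $f(q)\leq f_w(q)=0$. This is again a contradiction.

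\emph{Ends.} On $K(\phi)$ we have $s=yg'(t)\in[0,1]$. For $t\leq0$, $K(\phi)$ agrees with $L(\phi)\times\{s=0\}$. For $t\geq1+2c$ we have $y\in\{0,1\}$ and $s=y$, which gives the ends $\sigma_0$ and $\sigma_{-\phi}$.

\emph{Valuation projection.} We have $\val(L(\phi))=\{f\geq c\}$. This set contains $V(\phi)$ by Lemma~\ref{lem:f}(2), and lies within distance $\delta$ of it by Lemma~\ref{lem:f}(1).

\emph{Admissibility.} Suppose that $\langle\alpha,d\tilde\phi(q)\rangle\in\ZZ$. At points over $q$ with $y\in\{0,1\}$, it is immediate that $\langle\alpha,p\rangle\in\ZZ$. At the other points $f(q)<2c$, so the integer $\langle\alpha,df\rangle$ is zero by \eqref{eq:small}. Hence $\langle\alpha,y\,df\rangle=0$.
\end{proof}

\subsection{Cohomology}

Coefficients lie in a field $\Bbbk$ of characteristic zero. Put
\[
M=\{F\geq c\},\qquad D_v=\{F_v\leq c\}.
\]
The sets $D_v$ are closed and convex with non-empty interior. They are pairwise disjoint, since $D_v$ lies over $O_v$ by Lemma~\ref{lem:f}(2).

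\begin{lemma}\label{lem:MV}
Regard $S$ as a discrete space. Then $\tilde H^k(\Sigma)\cong\tilde H^k(M)\oplus\tilde H^{k-1}(S)$. The reflection $y\mapsto1-y$ acts by $+1$ on the first summand and by $-1$ on the second.
\end{lemma}

\begin{proof}
The hypersurface $\Sigma$ divides $E\times\RR$ into $R=\{G\geq0\}$ and $R'=\{G\leq0\}$. By Mayer--Vietoris, $\tilde H^k(\Sigma)\cong\tilde H^k(R)\oplus\tilde H^k(R')$.

Moving $y$ linearly to $\frac12$ deformation retracts $R$ onto $M\times\{\frac12\}$, which the reflection fixes. The hyperplane $y=\frac12$ is transverse to $\Sigma$ and cuts $R'$ into two pieces. These deformation retract vertically onto the half-spaces $\{y\geq1\}$ and $\{y\leq0\}$, and they meet in $\bigsqcup_vD_v\simeq S$. By Mayer--Vietoris again, $\tilde H^k(R')\cong\tilde H^{k-1}(S)$. The reflection exchanges the two pieces and fixes their intersection, so it acts on this group by $-1$.
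\end{proof}

\begin{prop}\label{prop:K}
$H^k(K(\phi))=0$ for all $k\geq2$.
\end{prop}

\begin{proof}
The set $M=\{f(q)+g(t)\geq c\}$ is preserved by increasing $t$, and it contains the half-space $\{t\geq1+c\}$. It is therefore contractible. Now apply Lemma~\ref{lem:MV}.
\end{proof}

This is all the topology that Subsection~\ref{subsec:proof} requires. The next statement explains why we pass to $K(\phi)$, and it is used in Subsection~\ref{subsec:involution}.

\begin{prop}\label{prop:L}
If $\dim\Delta\neq3$, then $H^2(L(\phi))=0$. If $\dim\Delta=3$, then $\dim H^2(L(\phi))$ is the number of lattice points in the relative interior of $\Delta$, and the reflection acts by $-1$ on $H^1(L(\phi))$ and by $+1$ on $H^2(L(\phi))$.
\end{prop}

\begin{proof}
By excision,
\[
\tilde H^k(M)\cong H^{k+1}(Q,M)\cong\bigoplus_vH^{k+1}(D_v,\partial D_v)\cong\bigoplus_v\tilde H^k(\partial D_v).
\]
Let $d=\dim\Delta$. The sets $O_v$ and $D_v$ are invariant under translations perpendicular to $\Delta$, so we may replace them by their images in the quotient $\RR^d$. There $O_v$ contains no line, and it is bounded exactly when $v$ is in the relative interior of $\Delta$. The same holds for $D_v$, which lies in $O_v$ and contains the center of every $\delta$-ball in $O_v$. By convexity, $\partial D_v$ is homeomorphic to $S^{d-1}$ for interior $v$ and to $\RR^{d-1}$ otherwise. So $\tilde H^\bullet(M)$ is concentrated in degree $d-1$, with one generator for each interior lattice point. Lemma~\ref{lem:MV} gives the result.
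\end{proof}

\begin{example}\label{ex:three}
Let $\phi=\min(0,\,1+q_1,\,1+q_2,\,1+q_3,\,1-q_1-q_2-q_3)$, which defines a smooth tropical surface. The neck $\partial D_0\times\{\frac12\}$ is a two-sphere in the three-manifold $L(\phi)$. A loop which changes sheets through this neck and returns through another one meets the sphere once. The Poincar\'e dual of the loop therefore has nonzero image under $H^2_c(L(\phi))\to H^2(L(\phi))$. So neither the $H^2$ criterion nor its refinement in \cite{H25a}, which requires this map to vanish, applies to $L(\phi)$.
\end{example}

\section{Unobstructedness of Tropical Lagrangians}
\label{sec:unobstructed}

\subsection{The Pearly Model}

Suppose from now on that $\sigma_{-\phi}$ is admissible, and let $N$ be $L(\phi)$ or $K(\phi)$. \emph{Data} for $N$ consist of a Morse function, an admissible almost complex structure, and the auxiliary choices and perturbations used to achieve regularity \cite{CW}. The Morse function has finitely many critical points and its gradient points outward at infinity, so that its Morse complex computes $H^\bullet(N)$.

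A treed disk is a tree whose vertices are holomorphic disks with boundary on $N$ and whose edges are upward gradient trajectories. It runs from $k$ input critical points to one output. Counting rigid treed disks with weight $T^{\mathrm{area}}$ gives operations $m^k$ on the Morse cochains over the Novikov ring. Since $N$ is graded, $m^k$ has degree $2-k$. The following is the part of \cite[Assumption 4.11]{H20} that we need. Hicks also applies it to $K(\phi)$ \cite[Theorem 3.17]{H20}.

\begin{assumption}\label{ass:pearly}
\leavevmode
\begin{enumerate}
\item[(a)] These counts define a filtered $A_\infty$ algebra $\CF(N)$, whose differential at energy zero is the Morse differential.
\item[(b)] The algebras given by two choices of data are related by a filtered $A_\infty$ homotopy equivalence which deforms the Morse continuation map.
\end{enumerate}
\end{assumption}

The quickest route from $K(\phi)$ to $L(\phi)$ places a bottleneck on the negative end.

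\begin{assumption}\label{ass:end}
The data for $K(\phi)$ can be chosen so that, over $\{t<-1\}$, they are the product of data for $L(\phi)$ with the standard complex structure on $\CC$ and the Morse function $(t+2)^2$ on $\RR$.
\end{assumption}

This plays the role of the bottleneck hypothesis \cite[Assumption 4.12]{H20}; see \cite{H24} for the case of compact ends. It is not literally the same statement, and Subsection~\ref{subsec:involution} shows how to do without it.

\subsection{Proof of unobstructedness}
\label{subsec:proof}

With the data of Assumption~\ref{ass:end}, the critical points of $K(\phi)$ on $N_0=L(\phi)\times\{-2\}$ are those of $L(\phi)$, with the same indices. Let $\pi:\CF(K(\phi))\to\CF(L(\phi))$ keep these generators and send the others to zero. We recall the argument of \cite{BC,H24}.

\begin{lemma}\label{lem:restrict}
For all $k\geq0$ we have $\pi\circ m^k=m^k\circ\pi^{\otimes k}$.
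\end{lemma}

\begin{proof}
We first show that a treed disk with output on $N_0$ lies in $X\times\{-2\}$, working backward from the output. Along an edge, $\xi=t+2$ satisfies $\dot\xi=2\xi$ wherever $t<-1$. So an edge which ends on $N_0$, or converges to it in forward time, lies in $N_0$. Next, let $u$ be a disk which meets $N_0$. On the set $\{t\circ u<-1\}$, the function $(t+is)\circ u$ is holomorphic and has real boundary values. By Schwarz reflection and the minimum principle, the set where $t\circ u$ attains its minimum is open as well as closed. Hence $(t+is)\circ u$ is constant, equal to $-2$.

The treed disks with output on $N_0$ are thus exactly those of $L(\phi)$. Their linearized problem is the sum of the one in $X$ and one in the $\CC$-direction. In the latter, the operator $\xi\mapsto\dot\xi-2\xi$ is bijective on the output edge. On every other edge it is onto with one-dimensional kernel, as is $\bar\partial$ with real boundary conditions on every disk. Each of these kernels is removed by the matching condition at the outgoing node. The problem in the $\CC$-direction is therefore invertible, and with the product orientation the two counts agree.
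\end{proof}

\begin{proof}[Proof of Theorem A under Assumptions \ref{ass:pearly} and \ref{ass:end}]
The geometric statements are Proposition~\ref{prop:geometry}. Since $H^2(K(\phi))=0$ by Proposition~\ref{prop:K}, Lemma~\ref{lem:H2} gives a bounding cochain $b\in\CF(K(\phi))$. By Lemma~\ref{lem:restrict},
\[
\sum_km^k(\pi b,\dots,\pi b)=\pi\sum_km^k(b,\dots,b)=0.
\]
So $\pi b$ is a bounding cochain for $L(\phi)$.
\end{proof}

\subsection{Unobstructedness without bottlenecks}
\label{subsec:involution}

Assumption~\ref{ass:end} was used only to pass from $K(\phi)$ to $L(\phi)$. It can be replaced by the symmetry $y\mapsto1-y$ of \eqref{eq:main}. We use the following sign computation, in which $\dagger=\sum_{a<b}(|x_a|+1)(|x_b|+1)$ for inputs $x_1,\dots,x_j$.

\begin{theorem}[Solomon \cite{Sol}; compare \cite{FOOO17}]\label{thm:sign}
Let $N$ be an oriented Lagrangian of Maslov class zero with a Pin structure. Let $\tau$ be an anti-symplectic involution which preserves $N$ and its Pin structure, but not necessarily its orientation. The map $u(z)\mapsto\tau(u(\bar z))$ identifies $J$-holomorphic disks having $j$ inputs and one output with $(-\tau_*J)$-holomorphic disks having their inputs in the reverse order. With the canonical orientations, $\tau^*$ intertwines the $j$-ary operations defined by these two families up to the sign $(-1)^{\dagger+j+1}$.
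\end{theorem}

The sign compares orientations of the determinant lines of individual Cauchy--Riemann operators. It does not depend on compactness of $N$ or on the method of regularization.

\begin{proof}[Proof of Theorem A under Assumption \ref{ass:pearly} alone]
Only the bounding cochain on $L(\phi)$ remains to be found. If $\dim\Delta\neq3$, it is given by Proposition~\ref{prop:L} and Lemma~\ref{lem:H2}. Suppose that $\dim\Delta=3$, and consider the anti-symplectic involution
\[
\tau(q,p)=(q,\,-d\tilde\phi(q)-p)
\]
of $X$. It acts on $L(\phi)\cong\Sigma$ by $y\mapsto1-y$. In the stable framing $T\Sigma\oplus\RR\nabla G=\Sigma\times\RR^{n+1}$, its derivative is a constant orthogonal matrix, so it preserves the Pin structure. Wherever $\langle\alpha,d\tilde\phi\rangle\in\ZZ$, we have $z^\alpha\circ\tau=\overline{z^\alpha}$. Hence $-\tau_*J$ is admissible whenever $J$ is.

Take any data for $L(\phi)$, with algebra $\cA$. Transport them by $\tau$, changing the sign of the almost complex structures and reflecting the domains. This gives new data, with algebra $\cA'$, whose treed disks are the reflections of the old ones.

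Consider a tree with $k$ inputs whose vertices have $j_1,\dots,j_r$ incoming edges. Gradient trajectories are transported by a diffeomorphism and contribute no sign. Since $\sum_a(j_a-1)=k-1$, the signs of Theorem~\ref{thm:sign} at the vertices multiply to $(-1)^{\dagger+k+1}$, where $\dagger$ now refers to the $k$ inputs. So $\tau^*$ identifies $\cA'$ with the opposite algebra $\cA^{\op}$ of \eqref{eq:op}.

Composing with the equivalence $\cA\to\cA'$ of Assumption~\ref{ass:pearly}(b) gives a homomorphism $\cA\to\cA^{\op}$ which induces $\tau^*$ on $H^\bullet(L(\phi))$. By Proposition~\ref{prop:L}, this map is $-1$ on $H^1$ and $+1$ on $H^2$. Lemma~\ref{lem:op} now provides a bounding cochain.
\end{proof}

\appendix

\section{Two Criteria for Bounding Cochains}
\label{app}

\subsection{Notation}

Let $\Lambda_{\geq0}$ be the ring of series $\sum a_iT^{\lambda_i}$ with $a_i\in\Bbbk$ and $0\leq\lambda_i\to\infty$. Write $\nu$ for its valuation and $\Lambda_{>0}$ for its maximal ideal. Our filtered $A_\infty$ algebras have the form $\cA=\bar\cA\otimes\Lambda_{\geq0}$, with $\bar\cA$ finite-dimensional and $\ZZ$-graded. We follow the conventions of \cite{FOOO}. In particular, algebras and homomorphisms are gapped: the exponents in their structure maps lie in a discrete submonoid of $\RR_{\geq0}$, as Gromov compactness ensures for disk counts. The curvature $m^0$, and the constant term $\Phi^0$ of a homomorphism $\Phi$, have positive valuation. The reduction of $m^1$ modulo $\Lambda_{>0}$ is a differential $\partial$ on $\bar\cA$.

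For $b\in\bar\cA^1\otimes\Lambda_{>0}$, put
\[
P(b)=\sum_{k\geq0}m^k(b,\dots,b),\qquad m^1_b(x)=\sum_{i,j\geq0}m^{i+j+1}(b^{\otimes i},x,b^{\otimes j}).
\]
We call $b$ a \emph{bounding cochain} if $P(b)=0$. For a homomorphism $\Phi:\cA\to\cA'$, define $\Phi_*(b)$ and $\Phi^1_b$ by the same formulas with $\Phi$ in place of $m$. Evaluating the $A_\infty$ relations on $(b,\dots,b)$ and summing gives
\begin{equation}\label{eq:bianchi}
m^1_b(P(b))=0,\qquad P'(\Phi_*b)=\Phi^1_b(P(b)),
\end{equation}
where $P'$ belongs to $\cA'$. In particular, homomorphisms carry bounding cochains to bounding cochains.

\subsection{Vanishing of the Obstruction Group}

\begin{lemma}[\cite{FOOO}]\label{lem:H2}
If $H^2(\bar\cA,\partial)=0$, then $\cA$ has a bounding cochain.
\end{lemma}

\begin{proof}
Choose a linear map $\chi$ of degree $-1$ with $\partial\chi+\chi\partial=\mathrm{id}$ on $\bar\cA^2$. Choose $\lambda>0$ with $m^0\equiv0$ and $m^1\equiv\partial$ modulo $T^\lambda$. Set $b_1=0$ and $b_{j+1}=b_j-\chi P(b_j)$. Suppose that $T^\lambda$ divides $b_j$ and $T^{j\lambda}$ divides $P(b_j)$, as is the case for $j=1$. Then $T^\lambda$ divides $b_{j+1}$, and modulo $T^{(j+1)\lambda}$ we have
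\[
P(b_{j+1})\equiv P(b_j)-\partial\chi P(b_j)=\chi\partial P(b_j)\equiv\chi\,m^1_{b_j}(P(b_j))=0.
\]
By induction, the $b_j$ converge to a bounding cochain.
\end{proof}

\subsection{Opposite Algebras}

The opposite algebra $\cA^{\op}$ has operations
\begin{equation}\label{eq:op}
m^k_{\op}(x_1,\dots,x_k)=(-1)^{\dagger+k+1}m^k(x_k,\dots,x_1),
\end{equation}
and the same formula defines the opposite of a homomorphism \cite[\S2.3]{Sol}. Note that $P^{\op}(b)=-P(-b)$. The next lemma adapts Solomon's cancellation argument so that the symmetry need not be strict.

\begin{lemma}\label{lem:op}
Suppose that a homomorphism $\Phi:\cA\to\cA^{\op}$ induces $-1$ on $H^1(\bar\cA,\partial)$ and $+1$ on $H^2(\bar\cA,\partial)$. Then $\cA$ has a bounding cochain.
\end{lemma}

\begin{proof}
Every gapped filtered $A_\infty$ algebra is homotopy equivalent to one with $\partial=0$ \cite[Theorem 5.4.2]{FOOO}. Both the hypothesis and the conclusion pass across such an equivalence, so we may assume that $\partial=0$. We show that $P(0)=0$.

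Fix $0<\lambda<\nu(\Phi^0)$. In linear coordinates on $\bar\cA^1$, expand $P(T^\lambda x)=\sum_Ic_Ix^I$, where $\nu(c_I)\geq\lambda|I|$. Suppose that some $c_I$ is nonzero. Then $\mu=\min_I\nu(c_I)$ is attained, and $T^{-\mu}P(T^\lambda x)$ reduces modulo $\Lambda_{>0}$ to a nonzero polynomial map $\bar P:\bar\cA^1\to\bar\cA^2$.

Let $b=T^\lambda x$ with $x\in\bar\cA^1$. By hypothesis, $-\Phi_*b=T^\lambda x'$ with $x'\equiv x$, and $\Phi^1_b\equiv\mathrm{id}$ in degree two, both modulo $\Lambda_{>0}$. The second identity of \eqref{eq:bianchi} reads
\[
-P(T^\lambda x')=\Phi^1_b\bigl(P(T^\lambda x)\bigr).
\]
Dividing by $T^\mu$ and reducing gives $-\bar P(x)=\bar P(x)$ for all $x$. This is impossible in characteristic zero. So every $c_I$ vanishes, and in particular $P(0)=0$.
\end{proof}

\end{document}
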